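\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\BV}{\dot{BV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The contribution of the Cantor part to a class of non-local approximations of the total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The non-local functionals of Brezis, Seeger, Van Schaftingen and Yung converge, on special functions of bounded variation in $\R^N$, to a multiple of the total variation in which the absolutely continuous part has weight $1/\gamma$ and the jump part has weight $1/(\gamma+1)$. We determine what happens to the Cantor part.

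We show that the weight is governed by dimension. In the sense of logarithmic means, the portion of $|Du|$ with local dimension $d$ has weight $1/|\gamma+N-d|$, and the means converge for every admissible $\gamma$ if and only if $|Du|$ has a dimension distribution. For non-lattice self-similar staircases no averaging is needed. We also identify the optimal coefficient of the Cantor part in the estimate from above for the limsup. It equals the coefficient of the absolutely continuous part when $N\geq 3$, and it is strictly larger when $N=1$. In the plane both alternatives occur, depending on $\gamma$.

The first result rests on a comparison between the difference quotients of $u$ and the density ratios of $|Du|$. The second one rests on a reduction to functions of one variable and on a sharp averaged inequality for them.

\vspace{3ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 26B30, 28A80, 46E35, 49Q20.

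\vspace{2ex}

\noindent{\bf Key words:} Functions of bounded variation, Cantor part, local dimension, non-local functionals.
\end{abstract}

\section{Introduction}

This paper deals with a family of non-local functionals that approximate the total variation, and with the way in which they see the Cantor part of the derivative. Given an integer $N\geq 1$, real numbers $\gamma$ and $\lambda>0$, and a measurable function $u:\R^N\to\R$, we set
$$F_{\gamma,\lambda}(u):=\lambda\,\nu_\gamma(E_{\gamma,\lambda}(u)),$$
where
$$\nu_\gamma(A):=\iint_A|y-x|^{\gamma-N}\,dx\,dy,\qquad E_{\gamma,\lambda}(u):=\left\{(x,y):|u(y)-u(x)|>\lambda|y-x|^{1+\gamma}\right\}.$$
We write $u\in\BV(\R^N)$ if $u$ is locally integrable and $Du$ is a finite measure, whose total variation is denoted by $\|Du\|_\M$. The absolutely continuous, jump and Cantor parts of $Du$ are $D^au$, $D^ju$ and $D^cu$ (see \cite[Section~3.9]{AFP}). Finally, $d\sigma$ is the surface measure on $\s^{N-1}$ (the counting measure if $N=1$), and $C_N:=\int_{\s^{N-1}}|\sigma_1|\,d\sigma$.

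The case $\gamma=N$ goes back to \cite{BVY}, and the general one to \cite{BSVY}. By \cite[Theorem~1.4]{BSVY}, for every $\gamma\notin[-1,0]$ there is a constant $c=c(N,\gamma)$ such that
\begin{equation}\label{weak}
F_{\gamma,\lambda}(u)\leq c\,\|Du\|_\M\qquad\forall\lambda>0,\quad\forall u\in\BV(\R^N).
\end{equation}
The relevant limit is $\lambda\to+\infty$ if $\gamma>0$, and $\lambda\to0^+$ if $\gamma<-1$. When $Du=D^au$, this limit equals $C_N\|Du\|_\M/|\gamma|$ by \cite[Theorem~1.1]{BSVY}.

Let $\gamma>0$. Prompted by questions in \cite{Brezis,BSVY}, Picenni \cite[Theorem~1.2]{Picenni} proved that
\begin{equation}\label{SBV}
\lim_{\lambda\to+\infty}F_{\gamma,\lambda}(u)=\frac{C_N}{\gamma}\|D^au\|_\M+\frac{C_N}{\gamma+1}\|D^ju\|_\M\qquad\mbox{if }D^cu=0,
\end{equation}
and he bounded the contribution of the Cantor part from below. Lahti \cite{Lahti} obtained the sharp bound
\begin{equation}\label{Lahti}
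\liminf_{\lambda\to+\infty}F_{\gamma,\lambda}(u)\geq\frac{C_N}{\gamma}\|D^au\|_\M+\frac{C_N}{\gamma+1}\|D^ju\|_\M+\frac{C_N}{\gamma+1}\|D^cu\|_\M,
\end{equation}
together with an example in which the limit does not exist. If $u\in L^1_{loc}(\R^N)\setminus\BV(\R^N)$, then the limit is $+\infty$ by \cite{GP}.

Thus the only case left is the one in which $D^cu\neq0$. Here, to our knowledge, there is no formula, and no estimate from above beyond the one that follows from (\ref{weak}). This gap is pointed out in the introductions of \cite{Picenni} and \cite{GP}, and it can be phrased as follows.

\begin{question}\label{QA}
Which property of $D^cu$ determines its contribution to $F_{\gamma,\lambda}(u)$?
\end{question}

\begin{question}\label{QB}
What is the optimal counterpart of (\ref{Lahti}) for the limsup? In particular, can the Cantor part cost more than the absolutely continuous part?
\end{question}

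Since $F_{\gamma,\lambda}(u)$ may oscillate, a general answer to Question~\ref{QA} requires some averaging. We consider the logarithmic means
$$\overline F_{\gamma,T}(u):=\frac1T\int_0^TF_{\gamma,\lambda(s)}(u)\,ds,\qquad\mbox{where}\quad\lambda(s):=\begin{cases}e^{s}&\mbox{if }\gamma>0,\\ e^{-s}&\mbox{if }\gamma<-1.\end{cases}$$
Whenever the limit of $F_{\gamma,\lambda}(u)$ exists, it is also the limit of these means as $T\to+\infty$. Let
$$\underline d(x):=\liminf_{r\to0^+}\frac{\log|Du|(B_r(x))}{\log r},\qquad\overline d(x):=\limsup_{r\to0^+}\frac{\log|Du|(B_r(x))}{\log r}$$
be the lower and upper local dimensions of $|Du|$. They lie in $[N-1,N]$ for $|Du|$-almost every $x$. The first main result is the following.

\begin{thm}\label{thm:dim}
Let $u\in\BV(\R^N)$. If $\gamma>0$, then
$$C_N\int_{\R^N}\frac{d|Du|(x)}{|\gamma+N-\underline d(x)|}\leq\liminf_{T\to+\infty}\overline F_{\gamma,T}(u)\leq\limsup_{T\to+\infty}\overline F_{\gamma,T}(u)\leq C_N\int_{\R^N}\frac{d|Du|(x)}{|\gamma+N-\overline d(x)|}.$$
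If $\gamma<-1$, the same holds with $\underline d$ and $\overline d$ interchanged. In particular, if $\underline d(x)=\overline d(x)=:d(x)$ for $|Du|$-almost every $x$, then
\begin{equation}\label{formula}
\lim_{T\to+\infty}\overline F_{\gamma,T}(u)=C_N\int_{\R^N}\frac{d|Du|(x)}{|\gamma+N-d(x)|}\qquad\forall\gamma\notin[-1,0].
\end{equation}
\end{thm}

The local dimension is $N$ almost everywhere with respect to $|D^au|$, and $N-1$ almost everywhere with respect to $|D^ju|$. Hence the two coefficients in (\ref{SBV}) are the endpoints of a single law, and the Cantor part fills the range in between. For instance, the middle-third staircase gives the value $2/|\gamma+1-\log2/\log3|$.

Dimension is also the only thing that the means can see. For $r\in(0,1)$ and $x$ in the support of $|Du|$, let $d_r(x)$ be the point of $[N-1,N]$ closest to $\log|Du|(B_r(x))/\log r$, and let $m_r$ be the image of $|Du|$ under the map $d_r$. If the measures $m_r$ converge weakly as $r\to0^+$, we call their limit the \emph{dimension distribution} of $|Du|$.

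\begin{thm}\label{thm:iff}
For every $u\in\BV(\R^N)$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] The limit of $\overline F_{\gamma,T}(u)$ as $T\to+\infty$ exists for every $\gamma\notin[-1,0]$.
\item[(ii)] The limit exists for every $\gamma$ in a subset of $(0,+\infty)$ with a cluster point in $(0,+\infty)$.
\item[(iii)] The measure $|Du|$ has a dimension distribution $m$.
\end{itemize}
When they hold, the limit equals $C_N\int_{[N-1,N]}|\gamma+N-t|^{-1}\,dm(t)$.
\end{thm}

For self-similar functions the averaging can typically be removed. Let $I_1,\dots,I_n$, with $n\geq2$, be closed subintervals of $[0,1]$ with disjoint interiors and lengths $r_i>0$. Let $S_i$ be the increasing affine map that sends $[0,1]$ onto $I_i$, and let $p_1,\dots,p_n$ be positive numbers with sum $1$. The associated \emph{staircase} is the distribution function of the unique probability measure $\mu$ such that $\mu=\sum_ip_i(S_i)_\#\mu$.

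\begin{thm}\label{thm:ss}
Let $\gamma>0$ and let $v$ be a staircase as above. If the numbers $\log(p_i/r_i^{1+\gamma})$ are not all integer multiples of the same real number, then
$$\lim_{\lambda\to+\infty}F_{\gamma,\lambda}(v)=\frac{2}{\gamma+1-d},\qquad\mbox{where}\quad d:=\frac{\sum_ip_i\log p_i}{\sum_ip_i\log r_i}.$$
\end{thm}

Taking $p_1=p_2=1/2$ and a generic admissible pair with $r_1r_2=4^{-1/d}$, we see that every number in $(2/(\gamma+1),2/\gamma)$ is the limit for some function with $Dv=D^cv$ and $\|Dv\|_\M=1$.

We now turn to Question~\ref{QB}. For $\gamma>0$ and $v\in\BV(\R)$, the energy per unit cross-section of the function $x\mapsto v(x_1)$ in $\R^N$ is
\begin{equation}\label{Phi}
\Phi_\lambda(v):=\lambda\int_{\s^{N-1}}d\sigma\int_0^{+\infty}\Leb^1\left(\left\{t:|v(t+r\sigma_1)-v(t)|>\lambda r^{1+\gamma}\right\}\right)r^{\gamma-1}\,dr.
\end{equation}
We set $K_{N,\gamma}:=\sup\{\Phi_\lambda(v):\lambda>0,\ \|Dv\|_\M\leq1\}$.

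\begin{thm}\label{thm:limsup}
If $\gamma>0$ and $u\in\BV(\R^N)$, then
\begin{equation}\label{limsup}
\limsup_{\lambda\to+\infty}F_{\gamma,\lambda}(u)\leq\frac{C_N}{\gamma}\|D^au\|_\M+\frac{C_N}{\gamma+1}\|D^ju\|_\M+K_{N,\gamma}\|D^cu\|_\M,
\end{equation}
and $K_{N,\gamma}$ cannot be replaced by a smaller constant.
\end{thm}

Theorem~\ref{thm:dim} suggests that $K_{N,\gamma}=C_N/\gamma$. Whether this is true depends on the space dimension.

\begin{thm}\label{thm:K}
Let $\gamma>0$.
\begin{itemize}
\item[(a)] If $N\geq3$, or if $N=2$ and $\gamma\leq1/5$, then $K_{N,\gamma}=C_N/\gamma$.
\item[(b)] If $N=1$, or if $N=2$ and $\gamma>3$, then $K_{N,\gamma}>C_N/\gamma$.
\end{itemize}
\end{thm}

Together with (\ref{Lahti}), this shows that for $N\geq3$ the weight of the Cantor part asymptotically lies between those of the other two parts, and that both bounds are sharp. On the real line $K_{1,\gamma}$ is the best constant in (\ref{weak}), and the Cantor part can be the most expensive of the three.

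\begin{rmk}
For $N=2$ and $1/5<\gamma\leq3$ we do not know which alternative holds in Theorem~\ref{thm:K}. In case (b) we do not know the numerical value of $K_{N,\gamma}$.
\end{rmk}

\paragraph{\textmd{\textit{Overview of the technique}}}

Integrating in $\log\lambda$ turns $F_{\gamma,\lambda}(u)$ into a truncated version of the integral in the Bourgain--Brezis--Mironescu formula \cite{BBM,Davila}. In this integral each unit of $\log(1/r)$ contributes $C_N\|Du\|_\M$, as long as the difference quotient at scale $r$ is below $\lambda r^\gamma$. We prove that this quotient is comparable, in measure, to $|Du|(B_r(x))/r^N$. At a point of dimension $d$ the truncation therefore starts at $r\approx\lambda^{-1/(\gamma+N-d)}$, and this explains (\ref{formula}). Logarithmic means and renewal theory are classical remedies for the oscillations of fractal quantities, and we borrow them from \cite{BF} and \cite{Lalley}.

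For the limsup, the approximation argument behind (\ref{SBV}) is not available, because the Cantor part is stable under strong convergence. Instead, we split each increment into a part parallel to $Du$ and an orthogonal part, which is negligible. This leaves us with $\Phi_\lambda$, which is an average of the one-dimensional functionals at different levels $\lambda$. We prove that certain averages of this kind never exceed their value on affine functions, and that the one coming from $\s^{N-1}$ is among them if $N\geq3$. The proof starts from subadditivity of finite difference energies with respect to the step, a familiar tool in this subject (compare \cite{Gobbino}). The optimality of $K_{N,\gamma}$ follows from a Baire category variant of Lahti's example.

\paragraph{\textmd{\textit{The case $\gamma<0$}}}

According to \cite[Section~1.1]{Picenni2}, no limit formula for general functions of bounded variation was known in this range. We also observe that the denominator in (\ref{formula}) vanishes for some $d\in[N-1,N]$ exactly when $\gamma\in[-1,0]$, which is the range where (\ref{weak}) fails. This is consistent with the counterexamples of \cite{BSVY}, which for $\gamma\in(-1,0)$ are built on Cantor sets of dimension $1+\gamma$.

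\paragraph{\textmd{\textit{Related developments}}}

The Gamma-limit of $F_{\gamma,\lambda}$ has been studied in \cite{GP,LYYYZ,Picenni2}, and with respect to area-strict convergence in \cite{LL}. These Gamma-limits depend only on the masses of the three parts of $Du$, and so they do not address the questions above.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:1d} concerns functions of one variable and contains the proofs of Theorems~\ref{thm:K} and~\ref{thm:ss}. Theorems~\ref{thm:dim}, \ref{thm:iff} and~\ref{thm:limsup} are proved in Section~\ref{sec:Nd}, for every $N\geq1$. The proof of Theorem~\ref{thm:ss} uses Theorem~\ref{thm:dim}, whose proof is independent of Section~\ref{sec:1d}. The letter $C$ denotes constants that may change from line to line.

\section{The one-dimensional case}\label{sec:1d}

Throughout this section $\gamma>0$, and $N$ enters only through the definition of $\Phi_\lambda$. Given $v\in\BV(\R)$, we set $q_s(t):=|v(t+s)-v(t)|/s$ for $s>0$, and
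\begin{equation}\label{g}
g(\tau):=\frac\gamma2F_{\gamma,\tau^{-\gamma}}(v)=\gamma\int_0^{+\infty}\Leb^1\bigl(\{q_s>(s/\tau)^\gamma\}\bigr)\left(\frac s\tau\right)^{\gamma}\frac{ds}{s},\qquad h(\tau):=g(\tau)-\|Dv\|_\M.
\end{equation}
Both functions are bounded on $(0,+\infty)$ by (\ref{weak}). For every $\theta>0$, the substitution $s=r\theta$ gives
\begin{equation}\label{theta}
\lambda\int_0^{+\infty}\Leb^1\left(\left\{t:|v(t\pm r\theta)-v(t)|>\lambda r^{1+\gamma}\right\}\right)r^{\gamma-1}\,dr=\frac\theta2F_{\gamma,\lambda\theta^{-1-\gamma}}(v),
\end{equation}
and therefore
\begin{equation}\label{Phi-g}
\Phi_\lambda(v)=\frac1\gamma\int_{\s^{N-1}}|\sigma_1|\,g\bigl(\lambda^{-1/\gamma}|\sigma_1|^{1+1/\gamma}\bigr)\,d\sigma.
\end{equation}
In particular $K_{N,\gamma}$ is finite, and $\Phi_\lambda=F_{\gamma,\lambda}$ when $N=1$. Another change of variables shows that, for $b,\rho>0$ and $t_0\in\R$,
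\begin{equation}\label{scaling}
w(t)=b\,v\left(\frac{t-t_0}{\rho}\right)\quad\Longrightarrow\quad\Phi_\lambda(w)=b\,\Phi_{\lambda\rho^{1+\gamma}/b}(v).
\end{equation}
Hence $\Phi_\lambda(v)\leq K_{N,\gamma}\|Dv\|_\M$ for all $v$ and $\lambda$, and it suffices to take $\lambda=1$ in the definition of $K_{N,\gamma}$.

We shall see that $h$ can be positive. However, the next two lemmas show that many of its averages cannot.

\begin{lemma}\label{lemma:key}
For every $v\in\BV(\R)$ and all $\tau_1,\tau_2>0$ we have
$$\tau_1\int_{\tau_1}^{\tau_1+\tau_2}h(\tau)\,\frac{d\tau}\tau+\tau_2\int_{\tau_2}^{\tau_1+\tau_2}h(\tau)\,\frac{d\tau}\tau\leq0.$$
\end{lemma}

\begin{proof}
For $s,a>0$ let
$$H(s,a):=\int_\R(q_s(t)-a)_+\,dt=\int_a^{+\infty}\Leb^1(\{q_s>b\})\,db.$$
Then $0\leq H\leq\|Dv\|_\M$, and $H(s,a)=0$ when $as\geq\|Dv\|_\M$. By the triangle inequality and translation invariance, the function
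$$s\mapsto sH(s,a)=\int_\R\bigl(|v(t+s)-v(t)|-as\bigr)_+\,dt$$
is subadditive. Consequently, for every $\ep>0$ the quantity
$$P_\ep(\tau):=\int_\ep^{+\infty}H(\tau r,r^\gamma)\,\frac{dr}r=\int_{\ep\tau}^{+\infty}H\bigl(s,(s/\tau)^\gamma\bigr)\,\frac{ds}s$$
is finite, and $\tau\mapsto\tau P_\ep(\tau)$ is subadditive. This means that
\begin{equation}\label{subadd}
\tau_1\bigl[P_\ep(\tau_1+\tau_2)-P_\ep(\tau_1)\bigr]+\tau_2\bigl[P_\ep(\tau_1+\tau_2)-P_\ep(\tau_2)\bigr]\leq0.
\end{equation}

Now let $0<\tau'<\tau''$. The substitution $b=(s/\tau)^\gamma$ gives
$$\Delta(s):=H\bigl(s,(s/\tau'')^\gamma\bigr)-H\bigl(s,(s/\tau')^\gamma\bigr)=\gamma\int_{\tau'}^{\tau''}\Leb^1\bigl(\{q_s>(s/\tau)^\gamma\}\bigr)\left(\frac s\tau\right)^\gamma\frac{d\tau}\tau\geq0.$$
Bounding $H$ by $\|Dv\|_\M$ for $s\in(\ep\tau',\ep\tau'')$, we find that
$$P_\ep(\tau'')-P_\ep(\tau')\geq\int_{\ep\tau''}^{+\infty}\Delta(s)\,\frac{ds}s-\|Dv\|_\M\log\frac{\tau''}{\tau'}.$$
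By monotone convergence and (\ref{g}), the right-hand side tends to $\int_{\tau'}^{\tau''}h(\tau)\,d\tau/\tau$ as $\ep\to0^+$. Inserting this in (\ref{subadd}) completes the proof.
\end{proof}

\begin{lemma}\label{lemma:weights}
Let $v\in\BV(\R)$, and let $w:(0,1)\to[0,+\infty)$ be nonincreasing, with $\int_0^1\tau w(\tau)\,d\tau<+\infty$. Then
$$\int_0^1h(\tau)\,\tau w(\tau)\,d\tau\leq0\qquad\mbox{and}\qquad\int_0^1\frac{h(\tau)}{\sqrt{\tau(1-\tau)}}\,d\tau\leq0.$$
\end{lemma}

\begin{proof}
Fix $\rho>0$ and a function $k\geq0$ on $(0,\rho)$ such that $k(y)=k(\rho-y)$ and $yk(y)\log(\rho/y)$ is integrable. We apply Lemma~\ref{lemma:key} with $\tau_1=y$ and $\tau_2=\rho-y$, and we integrate against $k(y)\,dy$. Since $h$ is bounded, Fubini's theorem yields
$$\int_0^\rho\frac{h(\tau)}{\tau}\left(\int_0^\tau yk(y)\,dy\right)d\tau\leq0.$$
With $k\equiv1$ we get $\int_0^\rho\tau h(\tau)\,d\tau\leq0$ for every $\rho$. The first inequality follows, because $w$ is a superposition of the functions $\one_{(0,\rho)}$. With $\rho=1$ and $k(y)=(y(1-y))^{-3/2}$ the inner integral is $2\sqrt{\tau/(1-\tau)}$, and we get the second inequality.
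\end{proof}

The last lemma provides the examples for the optimality in Theorem~\ref{thm:limsup}.

\begin{lemma}\label{lemma:generic}
There is a continuous nondecreasing function $v$, with $v=0$ on $(-\infty,0]$, $v=1$ on $[1,+\infty)$ and $v'=0$ almost everywhere, such that $\limsup_{\lambda\to+\infty}\Phi_\lambda(v)=K_{N,\gamma}$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the compact metrizable space of probability measures on $[0,1]$ with the weak topology, and let $v_\mu$ be the distribution function of $\mu\in\mathcal P$. Weak convergence implies almost everywhere convergence of distribution functions, so $\mu\mapsto\Phi_\lambda(v_\mu)$ is lower semicontinuous by Fatou's lemma. Hence the sets
$$\mathcal O_n:=\{\mu\in\mathcal P:\Phi_\lambda(v_\mu)>K_{N,\gamma}-1/n\mbox{ for some }\lambda>n\}$$
are open. We claim that they are dense.

First, there exist $\mu_0\in\mathcal P$ and $\lambda_0>0$ with $\Phi_{\lambda_0}(v_{\mu_0})>K_{N,\gamma}-1/n$. Indeed, replacing $Dv$ by $|Dv|$ does not decrease $\Phi_\lambda(v)$, restricting $|Dv|$ to a large interval decreases it arbitrarily little by Fatou's lemma, and then we can rescale by (\ref{scaling}).

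The measures $\frac1k\sum_{i=1}^k\delta_{t_i}$, with distinct points $t_i\in[0,1)$, are dense in $\mathcal P$. Given one of them and a small $\rho>0$, we set
$$w_i(t):=\frac1k\,v_{\mu_0}\left(\frac{t-t_i}\rho\right),\qquad w:=\sum_{i=1}^kw_i,\qquad\lambda:=\frac{\lambda_0}{k\rho^{1+\gamma}}.$$
By (\ref{scaling}) we have $\Phi_\lambda(w_i)=\Phi_{\lambda_0}(v_{\mu_0})/k$. The triples $(\sigma,r,t)$ counted in $\Phi_\lambda(w_i)$ satisfy $|t-t_i|\leq C\rho$, so for small $\rho$ they form disjoint sets as $i$ varies. Since all the $w_i$ are nondecreasing, these triples are also counted in $\Phi_\lambda(w)$. Thus $Dw\in\mathcal O_n$ for small $\rho$, and $Dw$ tends to the given measure as $\rho\to0^+$. This proves the claim.

The set of those $\mu$ that have no atom of mass at least $1/n$ is open and dense. So is the set of those $\mu$ such that $\mu(U)>1-1/n$ for some open set $U$ with $\Leb^1(U)<1/n$. By Baire's theorem some $\mu$ belongs to these two sets and to $\mathcal O_n$ for every $n$, and we take $v=v_\mu$.
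\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}

Let $\alpha:=2\gamma/(1+\gamma)\in(0,2)$. By (\ref{Phi-g}) and the substitution $\sigma_1^2=\tau^\alpha$, we have
\begin{equation}\label{excess}
\gamma\Phi_1(v)-C_N\|Dv\|_\M=\begin{cases}2h(1)&\mbox{if }N=1,\\[1ex] \displaystyle\alpha\,\mathcal H^{N-2}(\s^{N-2})\int_0^1h(\tau)\,\tau^{\alpha-1}(1-\tau^\alpha)^{\frac{N-3}2}\,d\tau&\mbox{if }N\geq2.\end{cases}
\end{equation}
If $Dv=D^av$, then $g(\tau)\to\|Dv\|_\M$ as $\tau\to0^+$ by (\ref{SBV}). Letting $\lambda\to+\infty$ in (\ref{Phi-g}), we deduce that $K_{N,\gamma}\geq C_N/\gamma$. So we only have to decide whether (\ref{excess}) can be positive.

\paragraph{\textmd{\textit{Proof of (a)}}}

If $N\geq3$, the function $w(\tau):=\tau^{\alpha-2}(1-\tau^\alpha)^{(N-3)/2}$ is nonincreasing, and (\ref{excess}) is nonpositive by Lemma~\ref{lemma:weights}.

If $N=2$ and $\gamma\leq1/5$, namely $\alpha\leq1/3$, we define $w$ by
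$$\frac{\tau^{\alpha-1}}{\sqrt{1-\tau^\alpha}}=\frac1{\sqrt{\alpha\tau(1-\tau)}}+\tau w(\tau).$$
By Lemma~\ref{lemma:weights} it suffices to check that $w$ is nonnegative and nonincreasing. Setting $\tau=e^{-2y}$ we find
$$w=\frac{R(y)-1}{y}\cdot\frac{y\,e^{7y/2}}{\sqrt{2\alpha\sinh y}},\qquad\mbox{where}\quad R(y):=\left(e^{(1-3\alpha)y}\,\frac{\alpha\sinh y}{\sinh(\alpha y)}\right)^{1/2}.$$
The function $R$ is convex, because $2(\log R)''=\alpha^2/\sinh^2(\alpha y)-1/\sinh^2y\geq0$. Moreover $R(0^+)=1$ and $R'(0^+)=(1-3\alpha)/2\geq0$, so the first factor is nonnegative and nondecreasing in $y$. The second factor is increasing, because its logarithmic derivative is $1/y+7/2-(\coth y)/2$ and $\coth y\leq1+1/y$.

\paragraph{\textmd{\textit{Proof of (b): perturbation of an affine function}}}

Fix $\xi>0$. Let $0<\ep<\min\{1/2,\gamma/8\}$, let $L$ be a large multiple of $\pi/\xi$, and let $v$ be an absolutely continuous function with $v'(t)=(1+\ep\cos(2\xi t))\one_{(0,L)}(t)$. Then $\|Dv\|_\M=L$. With $S(y):=\sin y/y$ we have
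$$q_s(t-s/2)=1+\ep S(\xi s)\cos(2\xi t)\qquad\mbox{if }[t-s/2,t+s/2]\subset(0,L).$$

For $y\in[0,\xi]$ and $b\in[-1,1]$, consider the set of all $a>0$ such that $a<1+\ep b\,S(ya^{1/\gamma})$. It contains $(0,1/2]$ and is contained in $(0,3/2)$. Since $|yS'(y)|\leq2$, the derivative of $a\mapsto a-\ep b\,S(ya^{1/\gamma})$ is at least $1/2$ for $a\geq1/2$. Hence this set is an interval $(0,a_*(y,b))$, and the implicit function theorem gives
$$a_*(y,b)=1+\ep b\,S(y)+\frac{\ep^2b^2}{\gamma}\,\psi(y)+O(\ep^3),\qquad\psi(y):=yS(y)S'(y)=\frac{\sin(2y)}{2y}-\frac{\sin^2y}{y^2},$$
uniformly in $y$ and $b$. Now we substitute $a=(s/\tau)^\gamma$ in (\ref{g}). For every $\tau\in(0,1]$ we obtain
$$g(\tau)=\int_0^{+\infty}\Leb^1\bigl(\{q_{\tau a^{1/\gamma}}>a\}\bigr)\,da\geq\int_{2^{1/\gamma}}^{L-2^{1/\gamma}}a_*\bigl(\xi\tau,\cos(2\xi t)\bigr)\,dt,$$
and therefore
$$\frac{h(\tau)}L\geq\frac{\ep^2}{2\gamma}\,\psi(\xi\tau)-C\ep^3-\frac CL,$$
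where $C$ depends only on $\xi$ and $\gamma$. Choosing $\ep$ small and then $L$ large, we see that it suffices to find $\xi$ for which the right-hand side of (\ref{excess}) is positive when $h(\tau)$ is replaced by $\psi(\xi\tau)$.

\paragraph{\textmd{\textit{Proof of (b): choice of the frequency}}}

If $N=1$, we take $\xi=5\pi/4$, so that $\psi(\xi)=(\xi-1)/(2\xi^2)>0$.

If $N=2$ and $\gamma>3$, then $3/2<\alpha<2$. With $W(\tau):=\tau^{\alpha-2}(1-\tau^\alpha)^{-1/2}$, we need the positivity of
$$I(\xi):=\frac1{2\xi}\int_0^1\sin(2\xi\tau)\,W(\tau)\,d\tau-\frac1{\xi^2}\int_0^1\sin^2(\xi\tau)\,\frac{W(\tau)}\tau\,d\tau.$$
The second term is $O(\xi^{-\alpha})$ as $\xi\to+\infty$, because $y^{\alpha-3}\sin^2y$ is integrable on $(0,+\infty)$ and $W(\tau)/\tau$ is integrable near $1$. In the first term we write
$$W(\tau)=\alpha^{-1/2}(1-\tau)^{-1/2}+\tau^{\alpha-2}+W_0(\tau),$$
where $W_0$ is absolutely continuous on $[0,1]$. The last two summands contribute $O(\xi^{-\alpha})$ and $O(\xi^{-2})$ to $I(\xi)$, respectively. If $\xi=k\pi+\pi/4$ with $k$ a positive integer, then $\sin(2\xi\tau)=\cos(2\xi(1-\tau))$, and hence
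$$I(\xi)=\frac{1}{\sqrt\alpha\,(2\xi)^{3/2}}\int_0^{2\xi}\frac{\cos y}{\sqrt y}\,dy+O(\xi^{-\alpha}).$$
The integral tends to $\sqrt{\pi/2}$ and $\alpha>3/2$, so $I(\xi)>0$ for large $k$. \qed

\subsection{Proof of Theorem~\ref{thm:ss}}

We call cylinders of generation $k$ the intervals $S_{i_1}\circ\dots\circ S_{i_k}([0,1])$. The measure $\mu=Dv$ is the image of a Bernoulli measure under the coding map, which is at most two-to-one. Hence $\mu$ has no atoms, and the cylinder above has measure $p_{i_1}\cdots p_{i_k}$. An interval shorter than $(\min_ir_i)^k$ meets at most two cylinders of generation $k$. Therefore there is $\beta>0$ such that $\mu(I)\leq C\Leb^1(I)^\beta$ for every interval $I$.

\paragraph{\textmd{\textit{Step 1: existence of the limit}}}

Let $\ell_i:=\log(p_i/r_i^{1+\gamma})$ and $v_i:=p_i\,v\circ S_i^{-1}$. Then $v=\sum_iv_i$, and $F_{\gamma,\lambda}(v_i)=p_iF_{\gamma,\lambda e^{-\ell_i}}(v)$ by (\ref{scaling}).

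Every pair $(x,y)$ in $E_{\gamma,\lambda}(v)$ or in $E_{\gamma,\lambda}(v_i)$ satisfies $|y-x|<\delta:=\lambda^{-1/(1+\gamma)}$. Suppose that the segment $[x,y]$ contains no endpoint of the intervals $I_i$. Then at most one $v_i$ is nonconstant on it, so the pair gives the same contribution to $F_{\gamma,\lambda}(v)$ and to $\sum_iF_{\gamma,\lambda}(v_i)$. The remaining segments lie in the $\delta$-neighborhood $U$ of the endpoints. We estimate their contribution by applying (\ref{weak}) to primitives of the restrictions of $Dv$ and $Dv_i$ to $U$. We obtain
\begin{equation}\label{renewal}
\Bigl|F_{\gamma,\lambda}(v)-\sum_{i=1}^np_iF_{\gamma,\lambda e^{-\ell_i}}(v)\Bigr|\leq C\mu(U)\leq C\lambda^{-\beta/(1+\gamma)}.
\end{equation}

Let $Z(s):=F_{\gamma,e^s}(v)$ for $s\geq0$, and $Z(s):=0$ for $s<0$. This function is bounded. It has at most countably many discontinuities, because $e^{-s}Z(s)$ is monotone for $s\geq0$. The probability measure $\eta:=\sum_ip_i\delta_{\ell_i}$ is non-arithmetic by assumption. Its mean is positive, because $\sum_ip_i\log(p_i/r_i)\geq-\log\sum_ir_i\geq0$ by Jensen's inequality.

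The function $z:=Z-Z*\eta$ is bounded and almost everywhere continuous. It vanishes near $-\infty$, and it decays exponentially at $+\infty$ by (\ref{renewal}). Hence it is directly Riemann integrable. By the law of large numbers $Z*\eta^{*k}\to0$ pointwise as $k\to+\infty$, and so $Z=\sum_{k\geq0}z*\eta^{*k}$. The renewal theorem on the whole line \cite[Sections~XI.1 and~XI.9]{Feller} states that, for such $\eta$ and $z$, this sum has a finite limit as $s\to+\infty$.

\paragraph{\textmd{\textit{Step 2: value of the limit}}}

By Theorem~\ref{thm:dim}, it remains to check the well-known fact that $\mu$ has local dimension $d$ almost everywhere. For $r\in(0,1)$ consider the maximal cylinders of length less than $r$. Their lengths are at least $r\min_ir_i$, and $\mu$-almost every $t$ belongs to exactly one of them, which we call $J_r(t)$. By the law of large numbers, $\log\mu(J_r(t))/\log r\to d$ for $\mu$-almost every $t$.

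We have $J_r(t)\subset B_r(t)$. On the other hand, $\int\mu(B_r(t))/\mu(J_r(t))\,d\mu(t)\leq C$, because the $r$-neighborhoods of these cylinders have bounded overlap. By the Borel--Cantelli lemma, for $\mu$-almost every $t$ we have $\mu(B_r(t))\leq k^2\mu(J_r(t))$ when $r=2^{-k}$ and $k$ is large. The conclusion follows. \qed

\section{The higher dimensional case}\label{sec:Nd}

In this section $N\geq1$ is arbitrary. We fix a Borel representative of $u\in\BV(\R^N)$, and we write $\mu:=|Du|$ and $Du=\nn\,\mu$, where $|\nn|=1$. For $\gamma\notin[-1,0]$ we set $\kappa:=\min\{|\gamma|,|\gamma+1|\}$.

As in \cite[Section~3.4]{BSVY}, the triangle inequality and (\ref{weak}) imply that
\begin{equation}\label{split}
\lambda\nu_\gamma(E_{\gamma,\lambda}(u)\cap A)\leq\lambda\nu_\gamma(E_{\gamma,(1-\ep)\lambda}(w)\cap A)+\frac c\ep\|Du-Dw\|_\M
\end{equation}
for every $w\in\BV(\R^N)$, every $\ep\in(0,1)$ and every Borel set $A\subset\R^N\times\R^N$. We use it in combination with the following standard fact.

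\begin{lemma}\label{lemma:density}
There are bounded functions $w_k$, with compactly supported derivatives, such that $\|Du-Dw_k\|_\M\to0$.
\end{lemma}

\begin{proof}
If $N=1$, we restrict $Du$ to $[-k,k]$. If $N\geq2$, after subtracting a constant we have $u\in L^{N/(N-1)}(\R^N)$ by \cite[Theorem~3.47]{AFP}. Let $\chi\in C_c^\infty(\R^N)$ be equal to $1$ near the origin. By H\"older's inequality, $D(\chi(\cdot/R)u)\to Du$ in total variation as $R\to+\infty$. Truncating $\chi(\cdot/R)u$ at levels $\pm M$ changes its derivative arbitrarily little for large $M$, by the coarea formula.
\end{proof}

The next lemma discards the scales that are too large or too small.

\begin{lemma}\label{lemma:scales}
Let $\gamma\notin[-1,0]$ and $D_s:=\{(x,y):e^{-2s/\kappa}<|y-x|<1\}$. Then
$$\lim_{s\to+\infty}\lambda(s)\,\nu_\gamma\bigl(E_{\gamma,\lambda(s)}(u)\setminus D_s\bigr)=0.$$
\end{lemma}

\begin{proof}
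By (\ref{split}) and Lemma~\ref{lemma:density}, it suffices to prove the statement with $E_{\gamma,\lambda(s)/2}(w)$ in place of $E_{\gamma,\lambda(s)}(u)$, where $w$ is bounded and $Dw$ is supported in a ball $B$. If $(x,x+r\sigma)$ belongs to this set, then $\lambda(s)r^{1+\gamma}<4\sup|w|$ and, up to a null set, the segment $[x,x+r\sigma]$ meets $B$. For fixed $r$ and $\sigma$, the latter condition confines $x$ to a set of measure at most $C(1+r)$.

If $\gamma>0$, then $r<1$ for large $s$, and the pairs with $r\leq e^{-2s/\gamma}$ contribute at most $Ce^se^{-2s}$. If $\gamma<-1$, then $r>e^{-2s/\kappa}$ for large $s$, and the pairs with $r\geq1$ contribute at most $Ce^{-s}\int_1^{+\infty}r^\gamma\,dr$.
\end{proof}

We now compare the difference quotients
$$Q_r(x,\sigma):=\frac{|u(x+r\sigma)-u(x)|}r$$
with the measure $\mu$. On $\R^N\times(0,1)\times\s^{N-1}$ we consider the measure $\pi$ and the maps $X_r$ defined by
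$$d\pi(y,\theta,\sigma):=|\nn(y)\cdot\sigma|\,d\mu(y)\,d\theta\,d\sigma,\qquad X_r(y,\theta,\sigma):=(y-\theta r\sigma,\sigma).$$
The first marginal of $\pi$ is $C_N\mu$.

\begin{lemma}\label{lemma:coupling}
As $r\to0^+$ the following statements hold.
\begin{itemize}
\item[(a)] The total variation of $(X_r)_\#\pi-Q_r\,dx\,d\sigma$ tends to $0$.
\item[(b)] The function $\dfrac{\log(Q_r\circ X_r)}{\log(1/r)}-(N-d_r(y))$ tends to $0$ in $\pi$-measure.
\end{itemize}
\end{lemma}

\begin{proof}
For every $\varphi\in C_c^\infty(\R^N)$ and every $\sigma$ we have
$$\int_{\R^N}\varphi(x)\,\frac{u(x+r\sigma)-u(x)}r\,dx=\int_0^1d\theta\int_{\R^N}\varphi(y-\theta r\sigma)\,\nn(y)\cdot\sigma\,d\mu(y).$$
It follows that $Q_r\,dx\,d\sigma\leq(X_r)_\#\pi$ as measures. It also follows that the signed difference quotients converge to $\sigma\cdot Du$ in the sense of distributions. By lower semicontinuity and Fatou's lemma, $\liminf_{r\to0^+}\iint Q_r\,dx\,d\sigma$ is at least the total mass of $\pi$. This proves (a).

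For $\mu$-almost every $y$ there is a constant $c_y>0$ such that
$$c_y\,r^N\leq\mu(B_r(y))\leq c_y^{-1}r^{N-1}\qquad\forall r\in(0,1).$$
The lower bound comes from the differentiation theorem \cite[Theorem~2.22]{AFP}. The upper bound holds because the set where the upper $(N-1)$-dimensional density of $\mu$ is infinite is $\mathcal H^{N-1}$-negligible, and hence $\mu$-negligible \cite[Theorem~2.56 and Lemma~3.76]{AFP}. So, if we set $\Theta_r(y):=\mu(B_r(y))/r^N$, then $\log\Theta_r(y)/\log(1/r)-(N-d_r(y))\to0$ almost everywhere. Therefore (b) follows once we show that
\begin{equation}\label{tight}
\lim_{M\to+\infty}\limsup_{r\to0^+}\,\pi\left(\left\{Q_r\circ X_r\notin\bigl[M^{-2}\Theta_r(y),\,M^2\Theta_r(y)\bigr]\right\}\right)=0.
\end{equation}
Below we write $x=y-\theta r\sigma$, so that $|x-y|<r$.

If $Q_r(x,\sigma)<M^{-2}\Theta_r(y)$, then $Q_r(x,\sigma)<M^{-2}r^{-N}\mu(B_{2r}(x))$. By (a), the $\pi$-measure of the set where this happens is at most
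$$o(1)+CM^{-2}r^{-N}\int_{\R^N}\mu(B_{2r}(x))\,dx=o(1)+CM^{-2}\|Du\|_\M.$$

For the other bound, let $\{z_i\}$ be a maximal family of points at mutual distance at least $r/2$. The balls $B^i:=B_{r/2}(z_i)$ cover $\R^N$, and the balls $B_{5r}(z_i)$ have bounded overlap. If $y\in B^i$, then $B^i\subset B_r(y)$ and $B_{4r}(y)\subset B_{5r}(z_i)$. Hence
$$\int_{\R^N}\frac{\mu(B_{4r}(y))}{\mu(B_r(y))}\,d\mu(y)\leq\sum_i\mu(B_{5r}(z_i))\leq C\|Du\|_\M,$$
and so $\mu(B_{4r}(y))\leq M\mu(B_r(y))$ outside a set of $\pi$-measure at most $C\|Du\|_\M/M$. Outside this set, the inequality $Q_r(x,\sigma)>M^2\Theta_r(y)$ implies that
\begin{equation}\label{large}
Q_r(x,\sigma)>Mr^{-N}\mu(B_{3r}(x)).
\end{equation}

Let $\Theta^i:=r^{-N}\mu(B_{2r}(z_i))$ and $p:=1+1/N$. If $x\in B^i$, then both $x$ and $x+r\sigma$ belong to $B_{2r}(z_i)$, and $B_{2r}(z_i)\subset B_{3r}(x)$. Thus (\ref{large}) implies that $Q_r(x,\sigma)>M\Theta^i$. Moreover, the Sobolev--Poincar\'e inequality in $B_{2r}(z_i)$ gives $\int_{B^i}Q_r(x,\sigma)^p\,dx\leq Cr^N(\Theta^i)^p$. As a consequence,
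$$\int_{\{x\in B^i:\,Q_r(x,\sigma)>M\Theta^i\}}Q_r(x,\sigma)\,dx\leq CM^{-1/N}\mu(B_{2r}(z_i)).$$
We sum over $i$, integrate in $\sigma$, and use (a) again. We find that (\ref{large}) holds on a set of $\pi$-measure at most $o(1)+CM^{-1/N}\|Du\|_\M$. This proves (\ref{tight}).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dim} and~\ref{thm:iff}}

Fix $\gamma\notin[-1,0]$. For $t>0$ we set $\beta_t(y):=|\gamma+N-d_{e^{-t}}(y)|$, and we observe that $\beta_t\geq\kappa$. We consider the functions
$$\mathcal A(T):=T\,\overline F_{\gamma,T}(u),\qquad\mathcal B(T):=\int_0^{+\infty}\mu\bigl(\{y:t\beta_t(y)\leq T\}\bigr)\,dt.$$
The last integrand vanishes for $t>T/\kappa$. Both theorems follow from the next formula, which holds for every $u\in\BV(\R^N)$:
\begin{equation}\label{master}
\mathcal A(T)=C_N\,\mathcal B(T)+o(T)\qquad\mbox{as }T\to+\infty.
\end{equation}

\paragraph{\textmd{\textit{Step 1: proof of (\ref{master})}}}

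Let $G(x,y):=|u(y)-u(x)|/|y-x|^{1+\gamma}$, and let $\lambda_-<\lambda_+$ be the two numbers $1$ and $\lambda(T)$. Since $D_s\subset D_T$ for $s\leq T$, Lemma~\ref{lemma:scales} gives
$$\mathcal A(T)=\int_{\lambda_-}^{\lambda_+}\nu_\gamma(\{G>\lambda\}\cap D_T)\,d\lambda+o(T).$$
Now we use the identity
$$\int_{\lambda_-}^{\lambda_+}\one_{\{G>\lambda\}}\,d\lambda=G\,\one_{\{\lambda_-<G\leq\lambda_+\}}+\lambda_+\one_{\{G>\lambda_+\}}-\lambda_-\one_{\{G>\lambda_-\}}.$$
By (\ref{weak}), the integrals of the last two terms with respect to $\nu_\gamma$ are bounded independently of $T$. In the coordinates $y=x+e^{-t}\sigma$ we have $G=e^{\gamma t}Q_{e^{-t}}$ and $G\,d\nu_\gamma=Q_{e^{-t}}\,dx\,d\sigma\,dt$. Hence, setting $G_t:=e^{\gamma t}\,Q_{e^{-t}}\circ X_{e^{-t}}$, from Lemma~\ref{lemma:coupling}(a) we obtain
$$\mathcal A(T)=\int_0^{2T/\kappa}\pi\bigl(\{\lambda_-<G_t\leq\lambda_+\}\bigr)\,dt+o(T).$$

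Fix $\ep\in(0,1/2)$. The number $\gamma+N-d_r(y)$ has the sign of $\gamma$, and its modulus is at least $\kappa$. So Lemma~\ref{lemma:coupling}(b) implies that
$$(1-\ep)\,t\beta_t(y)<\operatorname{sign}(\gamma)\log G_t<(1+\ep)\,t\beta_t(y)$$
outside a set whose $\pi$-measure tends to $0$ as $t\to+\infty$. Where these inequalities hold, the condition $\lambda_-<G_t\leq\lambda_+$ is implied by $(1+\ep)t\beta_t(y)\leq T$, and it implies $(1-\ep)t\beta_t(y)\leq T$. Therefore
$$C_N\,\mathcal B\left(\frac T{1+\ep}\right)-o(T)\leq\mathcal A(T)\leq C_N\,\mathcal B\left(\frac T{1-\ep}\right)+o(T),$$
and hence
$$\mathcal A((1-\ep)T)-o(T)\leq C_N\,\mathcal B(T)\leq\mathcal A((1+\ep)T)+o(T).$$
Since $\mathcal A$ is Lipschitz continuous by (\ref{weak}), and $\ep$ is arbitrary, this proves (\ref{master}).

\paragraph{\textmd{\textit{Step 2: proof of Theorem~\ref{thm:dim}}}}

The substitution $t=sT$ gives
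$$\frac{\mathcal B(T)}T=\int_{\R^N}\Leb^1\bigl(\{s>0:s\,\beta_{sT}(y)\leq1\}\bigr)\,d\mu(y).$$
The integrand is at most $1/\kappa$. As $T\to+\infty$, its liminf is at least $1/\limsup_{t\to+\infty}\beta_t(y)$, and its limsup is at most $1/\liminf_{t\to+\infty}\beta_t(y)$. For $\mu$-almost every $y$, the liminf and the limsup of $d_r(y)$ as $r\to0^+$ are $\underline d(y)$ and $\overline d(y)$. The conclusion follows from Fatou's lemma and (\ref{master}).

\paragraph{\textmd{\textit{Step 3: proof of Theorem~\ref{thm:iff}}}}

Assume (iii). We can also write
$$\frac{\mathcal B(T)}T=\int_0^{1/\kappa}m_{e^{-sT}}\bigl(\{t:|\gamma+N-t|\leq1/s\}\bigr)\,ds.$$
For all but countably many $s$, the integrand converges to $m(\{t:|\gamma+N-t|\leq1/s\})$. By dominated convergence, $\mathcal B(T)/T\to\int|\gamma+N-t|^{-1}\,dm(t)$. This proves (i) and the formula for the limit. It is clear that (i) implies (ii).

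Assume (ii), and let $\Gamma\subset(0,+\infty)$ be the corresponding set. For $\gamma\in\Gamma$, the ratio $\mathcal B(T)/T$ is bounded and has a limit $\ell(\gamma)$ by (\ref{master}). Hence $\ep^2\int_0^{+\infty}e^{-\ep T}\mathcal B(T)\,dT\to\ell(\gamma)$ as $\ep\to0^+$. By Fubini's theorem and the substitution $s=\ep t$, this reads
$$\lim_{\ep\to0^+}\int_0^{+\infty}e^{-(\gamma+N)s}f_\ep(s)\,ds=\ell(\gamma),\qquad\mbox{where}\quad f_\ep(s):=\int_{\R^N}\exp\bigl(s\,d_{e^{-s/\ep}}(y)\bigr)\,d\mu(y).$$

The function $t\mapsto t\,d_{e^{-t}}(y)$ is nondecreasing, because it is the median of the three nondecreasing functions $(N-1)t$, $-\log\mu(B_{e^{-t}}(y))$ and $Nt$. So $f_\ep$ is nondecreasing, and $0\leq f_\ep(s)\leq e^{Ns}\|Du\|_\M$. By Helly's theorem, every sequence $\ep_k\to0^+$ has a subsequence along which $f_{\ep_k}$ converges pointwise to a nondecreasing function $f$. The Laplace transform of $f$ is holomorphic in the half-plane $\operatorname{Re}z>N$, and it equals $\ell(\gamma)$ at $\gamma+N$ for every $\gamma\in\Gamma$. This determines $f$ almost everywhere. By monotonicity, all these limits coincide outside a fixed countable set.

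It follows that $f_\ep(s)$ converges as $\ep\to0^+$ for all but countably many $s>0$. For these values of $s$, the integrals $\int e^{st}\,dm_r(t)$ therefore converge as $r\to0^+$. A finite measure on $[N-1,N]$ is determined by such integrals, so the bounded family $\{m_r\}$ has a unique weak limit point. This proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:limsup}}

The right-hand side of (\ref{limsup}) is continuous with respect to the seminorm $\|Du\|_\M$. By (\ref{split}) and Lemma~\ref{lemma:density}, we can thus assume that $u$ is bounded and $Du$ has compact support. Then $|y-x|\leq C\lambda^{-1/(1+\gamma)}$ on $E_{\gamma,\lambda}(u)$, and the measures
$$\omega_\lambda(A):=\lambda\,\nu_\gamma\bigl(E_{\gamma,\lambda}(u)\cap(A\times\R^N)\bigr),\qquad\lambda\geq1,$$
have bounded mass and are supported in a fixed compact set. Along a suitable sequence $\lambda\to+\infty$ they converge weakly to a measure $\omega$ whose total mass is the left-hand side of (\ref{limsup}).

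Let $U'\Subset U$ be open sets and let $\ep\in(0,1)$. We take $\lambda$ so large that $\overline B_{|y-x|}(x)\subset U$ whenever $x\in U'$ and $(x,y)\in E_{\gamma,\lambda}(u)$. For $\sigma\in\s^{N-1}$ and almost every $z\in\sigma^\perp$, the section $t\mapsto u(z+t\sigma)$ belongs to $\BV(\R)$. We denote by $v_{\sigma,z}$ a primitive of the restriction of its derivative to the set $\{t:z+t\sigma\in U\}$. On segments contained in $U$, the section and $v_{\sigma,z}$ have the same increments almost everywhere. By \cite[Section~3.11]{AFP},
\begin{equation}\label{slicing}
\int_{\sigma^\perp}\|Dv_{\sigma,z}\|_\M\,dz=|\sigma\cdot Du|(U),
\end{equation}
and the same identity holds separately for $D^a$, $D^j$ and $D^c$.

\paragraph{\textmd{\textit{Step 1: the absolutely continuous and jump parts}}}

In polar coordinates we have
$$\omega_\lambda(U')\leq\frac12\int_{\s^{N-1}}d\sigma\int_{\sigma^\perp}F_{\gamma,\lambda}(v_{\sigma,z})\,dz.$$
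For $v\in\BV(\R)$ we apply (\ref{split}) with $Dw=D^av+D^jv$. Together with (\ref{SBV}), this gives
$$\limsup_{\lambda\to+\infty}F_{\gamma,\lambda}(v)\leq\frac2{1-\ep}\left(\frac{\|D^av\|_\M}\gamma+\frac{\|D^jv\|_\M}{\gamma+1}\right)+\frac C\ep\|D^cv\|_\M.$$
By (\ref{weak}) and (\ref{slicing}) we can pass to the limsup under the integral sign. Since $\omega(U')\leq\limsup_{\lambda\to+\infty}\omega_\lambda(U')$ and $U'$ is arbitrary, we obtain
$$\omega(U)\leq\frac{C_N}{1-\ep}\left(\frac{|D^au|(U)}\gamma+\frac{|D^ju|(U)}{\gamma+1}\right)+\frac C\ep|D^cu|(U).$$
By outer regularity this extends to all Borel sets, and in particular $\omega\ll\mu$. Let $\mathcal C$ be a Borel set such that $|D^cu|$ is the restriction of $\mu$ to $\mathcal C$. Applying the estimate to $\R^N\setminus\mathcal C$, and letting $\ep\to0^+$, we find
\begin{equation}\label{outside}
\omega(\R^N\setminus\mathcal C)\leq\frac{C_N}\gamma\|D^au\|_\M+\frac{C_N}{\gamma+1}\|D^ju\|_\M.
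\end{equation}

\paragraph{\textmd{\textit{Step 2: the Cantor part}}}

Fix $e\in\s^{N-1}$, and write each direction as $\sigma=(\sigma\cdot e)e+\zeta$, with $\zeta\perp e$. Let $x\in U'$ and $(x,x+r\sigma)\in E_{\gamma,\lambda}(u)$, and set $x':=x+r(\sigma\cdot e)e$. Then the segments $[x,x']$ and $[x',x'+r\zeta]$ lie in $U$, and at least one of the inequalities
$$|u(x')-u(x)|>(1-\ep)\lambda r^{1+\gamma},\qquad|u(x'+r\zeta)-u(x')|>\ep\lambda r^{1+\gamma}$$
holds. By (\ref{Phi}) and (\ref{slicing}), the contribution to $\omega_\lambda(U')$ of the triples $(x,r,\sigma)$ that satisfy the first inequality is at most
$$\frac1{1-\ep}\int_{e^\perp}\Phi_{(1-\ep)\lambda}(v_{e,z})\,dz\leq\frac{K_{N,\gamma}}{1-\ep}\,\mu(U).$$

For the second inequality, we fix $\sigma$ such that $\zeta\neq0$, and we write $\zeta=\theta e'$ with $\theta>0$ and $|e'|=1$. For each $r$ the map $x\mapsto x'$ is a translation. Hence, by (\ref{theta}), (\ref{weak}) and (\ref{slicing}), the contribution of the direction $\sigma$ is at most
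$$\frac\theta{2\ep}\int_{(e')^\perp}F_{\gamma,\ep\lambda\theta^{-1-\gamma}}(v_{e',z})\,dz\leq\frac C\ep\,|\zeta\cdot Du|(U)\leq\frac C\ep\int_U|\nn-e|\,d\mu,$$
where we used that $\zeta\cdot\nn=\zeta\cdot(\nn-e)$. We integrate in $\sigma$, let $\lambda\to+\infty$, and recall that $U'$ is arbitrary. We deduce that
$$\omega(U)\leq\int_U\left(\frac{K_{N,\gamma}}{1-\ep}+\frac C\ep|\nn-e|\right)d\mu.$$
Again this extends to all Borel sets, so $d\omega/d\mu$ is bounded by the integrand $\mu$-almost everywhere. We let $e$ vary in a countable dense subset of $\s^{N-1}$, and then we let $\ep\to0^+$ along a sequence. We conclude that $d\omega/d\mu\leq K_{N,\gamma}$. In particular $\omega(\mathcal C)\leq K_{N,\gamma}\|D^cu\|_\M$, which together with (\ref{outside}) proves (\ref{limsup}).

\paragraph{\textmd{\textit{Step 3: optimality}}}

Let $v$ be the function of Lemma~\ref{lemma:generic}. If $N=1$, then $u=v$ gives equality in (\ref{limsup}). If $N\geq2$, for $L>2$ we set
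$$u_L(x):=\bigl(v(x_1)-v(x_1-3)\bigr)\,\one_{(0,L)^{N-1}}(x_2,\dots,x_N).$$
Then $D^au_L=0$, $\|D^ju_L\|_\M\leq CL^{N-2}$ and $\|D^cu_L\|_\M=2L^{N-1}$. For $\lambda\geq1$, the triples counted in $\Phi_\lambda(v)$ have $r<1$, and both $t$ and $t+r\sigma_1$ lie in $(-1,2)$. Considering separately the slabs $\{-1<x_1<2\}$ and $\{2<x_1<5\}$, we get $F_{\gamma,\lambda}(u_L)\geq2(L-2)^{N-1}\Phi_\lambda(v)$, and hence
$$\limsup_{\lambda\to+\infty}F_{\gamma,\lambda}(u_L)\geq2(L-2)^{N-1}K_{N,\gamma}.$$
For large $L$, this rules out every constant smaller than $K_{N,\gamma}$ in (\ref{limsup}). \qed

\end{document}
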